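# CRITICAL MANIFOLDS OF CONSTRAINED HAMILTONIAN SYSTEMS: A CLASSIFICATION UP TO ISOTOPY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which submanifolds occur as the generic set of equilibria of a constrained Hamiltonian or nonholonomic mechanical system. Let $V$ be any distribution of positive rank and corank on a closed connected manifold. We prove that, up to ambient isotopy, the generic critical manifolds $\{dH|_V=0\}$ are exactly the nonempty transverse zero sets of sections of $V$. Each of them occurs for a $C^2$-open and $C^0$-dense set of Morse functions $H$. In particular, the Morse-Bott inequalities previously asserted for these manifolds do not hold generically. We show that they can fail by an arbitrarily large amount even under normal hyperbolicity. For oriented distributions of rank two, the classification reduces to a single condition on the Euler class.

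## Introduction

The equilibria of a Hamiltonian system constrained to a symplectic distribution $V\subset TM$ are the points where $dH$ vanishes on $V$. The same equation, with the potential in place of $H$, describes the equilibria of a mechanical system with Pfaffian constraints. For generic $H$, the solutions form a submanifold $\mathfrak C$ whose dimension is the number of constraints. Our subject is the topology of $\mathfrak C$ and its position in $M$.

T. Chen [2, 3] studied this question by means of a gradient-like flow and Conley-Zehnder theory [4]. His main result states that, for closed $M$, the manifold $\mathfrak C$ is generically normal hyperbolic, and that its components $\mathfrak C_i$, of indices $\mu_i$, satisfy

$$\sum_i\lambda^{\mu_i}\mathcal P_\lambda(\mathfrak C_i)=\mathcal P_\lambda(M)+(1+\lambda)\mathcal Q(\lambda).\tag{1}$$

Here $\mathcal P_\lambda$ is the Poincaré polynomial, and $\mathcal Q$ has non-negative coefficients. We replace this necessary condition by one that is necessary and sufficient. It turns out that (1) requires additional, non-generic hypotheses.

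Generic smoothness of $\mathfrak C$ for polynomial functions has been studied by S. T. Dinh, K. Kurdyka and P. Orro [5]. J. Etnyre and R. Ghrist [10] found strong restrictions on the links of equilibria in dimension three, under the more rigid assumption that the full gradient is tangent to the plane field. O. Saeki [13] characterized the singular sets of generic maps into surfaces.

The work closest to ours in method is Y. Eliashberg's surgery of singularities [6] and the wrinkling theory of Eliashberg and N. Mishachev [7, 8], which treats maps and fibred families of maps. From there we take the idea of first admitting spheres of singular points, and then joining them by surgery. We carry out both steps directly for a fixed distribution that need not be integrable. To our knowledge, the resulting classification is new.

In section one, we describe the setting and prove two lemmas on $C^0$-small deformations of a function.

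Section two contains the classification and its proof. Apart from standard differential topology [12], it uses one published result, the theorem on tangential homotopies in [9].

In section three, we examine what the classification implies for (1).

In section four, we apply it to mechanical systems.

## I. THE CRITICAL SET AND TWO WAYS OF DEFORMING IT

**Constrained systems.** Let $V$ be a smooth distribution of rank $r\ge1$ and corank $m\geq1$ on a manifold $N$ of dimension $n=r+m$. For $H\in C^\infty(N)$, put
$$d_VH:=dH|_V\in\Gamma(V^*),\qquad \mathfrak C(H):=\{d_VH=0\}.$$
If $N$ and $V$ are symplectic, the constrained dynamics of [2] is generated by the $\omega$-orthogonal projection of $X_H$ to $V$, whose zero set is $\mathfrak C(H)$. We will not need the symplectic structure. The word "critical" always refers to $V$, while "Morse function" has its usual meaning.

**Definition I.1.** The function $H$ is *regular* if $d_VH$ is transverse to the zero section.

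The critical set of a regular function is an $m$-dimensional submanifold. On a closed manifold, regular functions are $C^2$-open and, by jet transversality, $C^\infty$-dense. Along a smooth path of regular functions, the critical set then moves by an ambient isotopy.

**The constrained Hessian.** At a zero $p$ of a section $s$ of $V^*$, there is an intrinsic derivative $Ds:T_pN\to V_p^*$. Let $W\subset V$ be a subbundle. A linear map $A$ from $T_pN$ to $V_p^*$ or to $W_p^*$ is *positive on $W$* if $A(w)(w)>0$ for all nonzero $w\in W_p$.

Where $d_WH=0$, we write $\operatorname{Hess}_WH$ for the quadratic form $w\mapsto D(d_WH)(w)(w)$ on $W_p$. Its value is $Y(YH)(p)$ for any $Y\in\Gamma(W)$ with $Y(p)=w$.

**Integration along a vector field.** Let $X$ be a nowhere vanishing vector field. A *flow box* is a chart $(t,y)$, on the product of an interval and a ball, in which $X=\partial_t$. Let $q$ have compact support in the box, and let $b(t)\ge0$ be a bump function on the interval with integral one. We set
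$$\bar q(y):=\int q(t,y)\,dt,\qquad J_bq(t,y):=\int_{-\infty}^t\big(q(t',y)-b(t')\bar q(y)\big)\,dt'.$$
Then $J_bq$ has compact support in the box, and
$$X(J_bq)=q-b\bar q,\qquad |J_bq(t,y)|\le2\int|q(t',y)|\,dt'.\tag{2}$$

A closed set $B$ is *thin* for $X$ if every integral curve lies in $B$ only for a set of times of measure zero. A family of sets *shrinks to* $B_0$ if it eventually lies in every neighborhood of $B_0$.

**Lemma I.1.** *Let $B$ be thin for $X$, and let $B_0\subset B$ be compact. Let $q_\delta$ be uniformly bounded smooth functions whose supports shrink to $B_0$ as $\delta\to0$. Then, for small $\delta$, there are smooth functions $u_\delta,e_\delta$ with*
$$Xu_\delta=q_\delta+e_\delta,\qquad u_\delta\to0,\quad e_\delta\to0\quad\text{uniformly}.$$
*Their supports lie in compact sets $K\subset N$ and $K'\subset N\setminus B$, respectively, which do not depend on $\delta$.*

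**Proof.** The orbit of each point of $B_0$ contains nearby points outside $B$. Hence $B_0$ is covered by finitely many flow boxes with bump functions $b_i$ such that the slab $\{t\in\operatorname{supp}b_i\}$ misses $B$. Choose $\psi_i\ge0$, compactly supported in these boxes, with $\sum\psi_i=1$ near $B_0$. Put
$$u_\delta:=\sum_iJ_{b_i}(\psi_iq_\delta),\qquad e_\delta:=-\sum_ib_i\,\overline{\psi_iq_\delta}.$$
The equation and the claim about supports follow from (2).

Let $\kappa_k$ be continuous functions, equal to one near $B_0$, which decrease to the indicator function of $B_0$. The functions $\overline{\psi_i\kappa_k}$ are continuous and compactly supported, and they decrease to zero because $B$ is thin. By Dini's theorem, they converge uniformly. Hence $\int|\psi_iq_\delta|\,dt\to0$ uniformly in $y$, and (2) completes the proof. ∎

**Reduction of the rank.** The second tool replaces $V$ by a distribution of smaller rank on a submanifold.

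**Definition I.2.** A submanifold $P\subset N$ is *reducing* for $H$ if there is a trivial subbundle $W\subset V$, defined near $P$, such that at every point of $P$,
$$TN=TP\oplus W,\qquad d_WH=0,\qquad \operatorname{Hess}_WH\text{ is definite}.$$

In this case, $V_P:=V\cap TP$ is a distribution of corank $m$ on $P$, and $V=V_P\oplus W$ along $P$. We allow $W=0$, in which case $P$ is open.

**Lemma I.2.** *Let $P$ be reducing for $H$.*

*(a) A point of $P$ is critical for $(H,V)$ if and only if it is critical for $(H|_P,V_P)$. The two transversality conditions at such a point are equivalent.*

*(b) For every compact $K\subset P$, there is $\epsilon>0$ with the following property. Each $u\in C^\infty(P)$ with support in $K$ and $|u|<\epsilon$ has an extension $\tilde u\in C^\infty_c(N)$, of the same supremum norm, such that $P$ is reducing for $H+\tilde u$. Neither $H$ nor $H+\tilde u$ has a critical point in $\operatorname{supp}\tilde u\setminus P$.*

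**Proof.** (a) Let $\{Y_i\}$ be a frame of $W$. The matrix $[Y_jY_iH]$ has a definite symmetric part along $P$, and is therefore invertible. Thus the functions $Y_iH$ locally cut out $P$ transversely. Complete $\{Y_i\}$ to a local frame of $V$ by fields $T_k$ that are tangent to $P$. The remaining components $T_kH$ of $d_VH$ restrict to the components of $d_{V_P}(H|_P)$. Both claims follow.

(b) Assign the coordinates $(p,x)$ to the image of $p\in P$ under the time-one flow of $\sum x_iY_i$. This gives a tubular neighborhood over a relatively compact neighborhood of $K$ in $P$. Its rays are tangent to $W$, so the radial field
$$E:=\sum x_i\partial_{x_i}=\sum x_iY_i$$
is a section of $V$. Moreover,
$$EH=\operatorname{Hess}_WH\Big(\sum x_iY_i(p)\Big)+O(|x|^3).$$
Hence $EH\ne0$ for $0<|x|\le R$, if $R$ is small.

Put $\tilde u:=\chi(x)u(p)$, where $0\le\chi\le1$ is supported in $|x|<R$ and equals one near zero. Then $E\tilde u=u\,E\chi$ is supported in a fixed compact set on which $EH\neq0$. So $E(H+\tilde u)\ne0$ for $0<|x|\le R$ when $u$ is small. Finally, $\tilde u$ is constant along rays near $P$. It therefore changes neither $d_WH$ nor $\operatorname{Hess}_WH$ on $P$. ∎

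No bound on the derivatives of $u$ is needed in (b), whether or not $V$ is integrable.

## II. THE CLASSIFICATION OF CRITICAL MANIFOLDS

From now on, $M$ is a closed connected manifold with a distribution $V$ of rank $r\geq1$ and corank $m\ge1$. "Isotopic" means ambient isotopic.

**Definition II.1.** A submanifold $Z\subset M$ is *admissible* if it is nonempty and is the zero set of a section of $V^*\cong V$ that is transverse to the zero section.

This notion depends only on the isomorphism class of the vector bundle $V$.

**Theorem II.1.** *A submanifold $Z\subset M$ is isotopic to the critical set of a regular function if and only if it is admissible. In that case, the regular Morse functions whose critical set is isotopic to $Z$ form a $C^2$-open and $C^0$-dense subset of $C^\infty(M)$.*

**Proof strategy.** We first realize an isotopic copy of $Z$ by a function defined near it. We then extend this function so that the only additional critical points form unknotted and unlinked spheres. Finally, we connect each sphere to $Z$ by a tube of critical points, which restores the isotopy class of $Z$.

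### II.1 Realization near the prescribed manifold

Let $W$ be a distribution defined near a submanifold $P\subset M$. A *$W$-framing* of $P$ is a bundle epimorphism $A:TM|_P\to W^*|_P$ with kernel $TP$. We call a $V$-framed submanifold $(Z,A)$ admissible if $A=Ds$ for a transverse section $s$ of $V^*$ with zero set $Z$.

**Lemma II.1.** *(a) If $(Z_\tau,A_\tau)$ is a smooth path of closed $V$-framed submanifolds and $(Z_0,A_0)$ is admissible, then so is $(Z_1,A_1)$.*

*(b) Let $(Z,A)$ be admissible, and let $s'$ be a section near $Z$ which vanishes on $Z$ and has $Ds'=A$. Then $s$ can be chosen equal to $s'$ near $Z$.*

**Proof.** (a) Extend $Z_\tau$ to an ambient isotopy and lift it to $V^*$ by parallel transport. This carries $s$ to sections $s_\tau$ with zero sets $Z_\tau$. We have $A_\tau=a_\tau Ds_\tau$ for automorphisms $a_\tau$ of $V^*|_{Z_\tau}$, with $a_0=1$. Being homotopic to the identity, $a_1$ extends to an automorphism of $V^*$ over $M$. The required section is $a_1s_1$.

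(b) The difference $s-s'$ is $O(\operatorname{dist}(\cdot,Z)^2)$, whereas $|s|\geq c\operatorname{dist}(\cdot,Z)$ for some $c>0$. Interpolating between them in a small neighborhood of $Z$ creates no zeros. ∎

The next statement is the relative version of [9, Theorem 4.4.1]. It goes back to M. Gromov's theorem on directed embeddings [11].

**Theorem II.2 (Eliashberg-Mishachev).** *Let $P\subset M$ be a submanifold of positive codimension, $K\subset P$ a compact polyhedron with $\dim K<\dim P$, and $K_0\subset K$ a subpolyhedron. Let $G_\tau(p)\subset T_pM$, for $p\in P$ and $\tau\in[0,1]$, be a homotopy of plane fields with $G_0=TP$, stationary near $K_0$.*

*For every $\eta>0$, there are a diffeotopy $h_\tau$ of $P$ that moves points by less than $\eta$, a neighborhood $P'$ of $h_1(K)$ in $P$, and an isotopy of embeddings $j_\tau:P'\to M$ starting at the inclusion. Both $h_\tau$ and $j_\tau$ are stationary near $K_0$, and $(j_\tau(p),dj_\tau(T_pP))$ is $\eta$-close to $(p,G_\tau(p))$ in the Grassmann bundle.*

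**Lemma II.2.** *Let $P,K,K_0$ be as above, and let $A$ be a $W$-framing of $P$ which is positive on $W$ along $K_0$. Then there are arbitrarily $C^0$-small isotopies $h_\tau$, $j_\tau$ as above and a path of $W$-framings of $j_\tau(P')$, all stationary near $K_0$. The path starts at $A$ and ends at a framing that is positive on $W$.*

**Proof.** The positive maps $T_pM\to W_p^*$ are surjective and form a nonempty convex set. So there is a positive section $A_1$ over $P$ that equals $A$ near $K_0$.

The space of all epimorphisms $T_pM\to W_p^*$ is homotopy equivalent to a Stiefel manifold, and is $(\dim P-1)$-connected. Since $\dim K\le\dim P-1$, obstruction theory gives a homotopy $A_\tau$ of epimorphisms from $A$ to $A_1$ over a neighborhood of $K$, stationary near $K_0$. Apply Theorem II.2 there to $G_\tau:=\ker A_\tau$.

Move $A_\tau(p)$ to $j_\tau(p)$ by parallel transport along the short geodesic, and precompose it with the orthogonal projection onto the normal space of $j_\tau(P')$. The result tends uniformly to $A_\tau(p)$ as $\eta\to0$. For small $\eta$ it is therefore a framing, and it is positive on $W$ when $\tau=1$. ∎

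**Proposition II.1.** *Let $Z$ be admissible, $H_*\in C^\infty(M)$ and $\epsilon>0$. There are a transverse section $s$ of $V^*$ with zero set $Z'$ isotopic to $Z$, and $f\in C^\infty(M)$ with $|f-H_*|<\epsilon$, such that $s=d_Vf$ near $Z'$.*

**Proof.** We start with an admissible pair $(Z,A)$, $A=Ds$, and modify it by means of Lemma II.1(a), keeping the notation.

*Step 1: positivity outside finitely many discs.* Apply Lemma II.2 with $P=Z$, $W=V$, $K_0=\emptyset$, and $K$ the $(m-1)$-skeleton of a triangulation of $Z$. After shrinking $P'$, extend the isotopy and the path of framings to all of $Z$.

We obtain finitely many disjoint closed $m$-discs $D_i\subset Z$, and smaller concentric discs $D_i'$, such that $A$ is positive on $V$ along $Z\setminus\bigcup\operatorname{int}D_i'$. We call $D_i\setminus\operatorname{int}D_i'$ the collar of $D_i$.

*Step 2: positivity on a hyperplane over the discs.* Near $D_i$, the bundle $V$ is trivial. Write $V=\mathbb RX\oplus W$ there, with $W$ trivial of rank $r-1$. Near $D_i$, the set $P:=\{s|_W=0\}$ is a $W$-framed manifold of dimension $m+1$, in which $Z$ is a hypersurface cooriented by $A(\cdot)(X)$.

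If $r\ge2$, apply Lemma II.2 with $K=D_i$ and with the collar as $K_0$. Move $D_i$ first by $h_\tau$ and then by $j_\tau$. These motions fix the collar and are $C^0$-small, so the moving disc does not meet $Z\setminus D_i$. We thus get an isotopy of $Z$.

We frame the moving disc as follows. The $W^*$-component is the framing of the moving manifold $P$. The $X$-component is a covector that annihilates the moving disc and defines its transported coorientation in $P$. Such covectors form a convex set, so they can be chosen to agree with the given ones initially and near the collar. By Lemma II.1(a), we may now assume that $A$ is positive on $W$ along $D_i$. For $r=1$, this condition is empty.

Define $P$ again, using the new section $s$. Now $TM=TP\oplus W$ along $P$ near $D_i$, and $V\cap TP$ is spanned by a unique vector field $T\in X+W$. The function $\sigma:=s(X)|_P$ cuts out $Z$ transversely in $P$.

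By jet transversality, a $C^\infty$-small change of the component $s(X)$ ensures that the $m+2$ functions $\sigma,T\sigma,\dots,T^{m+1}\sigma$ have no common zero near $D_i$ in the $(m+1)$-manifold $P$. This change displaces $Z$ and the discs slightly, and preserves $P$, $T$ and all positivity conditions. After shrinking $P$, every orbit of $T$ meets $Z$ at isolated times. So $Z\cap P$ is thin for $T$.

*Step 3: a function near each disc.* Apply Lemma I.1 on $P$, with $B=Z\cap P$ and $B_0=D_i$, to $q_\delta=\chi_\delta\,(\sigma-TH_*)$. Here $\chi_\delta$ is a cutoff equal to one near $D_i$, with support shrinking to $D_i$. We obtain $\varphi\in C^\infty(P)$ with $|\varphi-H_*|<\epsilon$ and $T\varphi=\sigma$ near $D_i$.

In a tubular neighborhood $(p,x)$ of $P$ whose fibres are tangent to $W$ along $P$, put
$$f_i:=\varphi(p)+\Lambda|x|^2.$$
Along $P$ and near $D_i$, we have $d_Wf_i=0$ and $Xf_i=T\varphi=\sigma$. That is, $d_Vf_i=s$ there. Hence $A_i:=D(d_Vf_i)$ agrees with $A$ on $TP$ along $D_i$.

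The term $\Lambda|x|^2$ contributes $2\Lambda|dx|^2$ to the Hessian. On $V$, this form is semidefinite with null space $\mathbb RT$. For large $\Lambda$, the map $A_i$ is thus positive on $W$ along $D_i$. Along the collar, it is even positive on $V$, because $A_i(T)(T)=A(T)(T)>0$ there.

*Step 4: patching.* Choose $\varphi_0\in C^\infty(Z)$ with $|\varphi_0-H_*|<\epsilon$ and $\varphi_0=f_i|_Z$ near each $D_i$. Along $Z\setminus\bigcup\operatorname{int}D'_i$, we have $TM=TZ\oplus V$. The formula of Step 3, with $(Z,V,\varphi_0)$ in place of $(P,W,\varphi)$, gives a function $f_0$ near this set. It satisfies $d_Vf_0=0$ and $\operatorname{Hess}_Vf_0>0$ along $Z$.

Along the collars, $f_0$ and $f_i$ have the same 1-jet. Patch them with cutoffs that vary only over the collars. The resulting function $f$ has $d_Vf=0$ on $Z$. Along the collars, $A_f:=D(d_Vf)$ is a convex combination of $D(d_Vf_0)$ and $A_i$.

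Every convex combination $A'$ of $A$ and $A_f$ vanishes on $TZ$, and we claim that it is surjective. Outside the discs $D'_i$, it is positive on $V$. On $D'_i$, it is positive on $W$, and $A'(TP)=A(TP)$ is the annihilator of $W$ in $V^*$. This proves the claim in both cases.

Hence $A$ and $A_f$ are joined by a path of framings, and Lemma II.1 supplies the required section. Cutting off $f-H_*$ outside a small neighborhood of $Z$ extends $f$ to $M$. ∎

### II.2 Extension at the cost of trivial spheres

For integrable $V$, the next proposition is close to the fibred wrinkling theorem of [7, 8]. Our proof is an induction on the rank. Its use of disjoint transversal discs is modelled on F. W. Wilson's plug construction [14].

**Proposition II.2.** *Let $N$ be a manifold with a distribution $V$ of rank $r\ge1$ and corank $m\geq1$. Let $X\in\Gamma(V)$ be nowhere zero, and let $f\in C^\infty(N)$ be such that $\{Xf\le0\}$ is compact. For every $\epsilon>0$, there is $u\in C_c^\infty(N)$ with $|u|<\epsilon$ such that $f+u$ is regular, and $\mathfrak C(f+u)$ is the boundary of a finite disjoint union of embedded closed $(m+1)$-discs.*

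**Proof.** *Step 1: disjoint transversals.* Choose $q\ge0$ in $C_c^\infty(N)$ with $\sigma:=Xf+q>0$. Choose $\ell>0$ with $4\ell\max q<\epsilon/4$. Split $q$ into finitely many non-negative summands, each supported in a flow box of time length at most $\ell$. If $r\geq2$, fix in each box a nowhere vanishing section $Y$ of $V\cap\ker dt$.

Treating the boxes in turn, we choose in each one finitely many discs $D=\{t=t_0,\ |y-y_0|\le a\}$ such that:

1. All the discs, including those from earlier boxes, are disjoint.
2. The $y$-projections of their interiors cover the $y$-projection of the support of the summand.
3. If $r\geq 2$, then $YY|y-y_0|^2>0$ on $D$.

To see that this is possible, fix $y_0$. The earlier discs are compact and transverse to $X$, so they meet the line $y=y_0$ in a discrete set. On this line, $YY|y-y_0|^2=2|Y|^2>0$. Hence, for some $a>0$ and for all $t_0$ in some interval, $D$ misses the earlier discs and satisfies condition 3. By compactness, finitely many centers $y_0$ suffice for condition 2. We then give their discs distinct values of $t_0$.

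Number all the discs $D_j$. Partitions of unity in $y$ give $q=\sum q_j$. Here $q_j\ge0$ is supported in the box of $D_j$, and $\bar q_j$ is supported in the projection of $\operatorname{int}D_j$.

*Step 2: the derivative along $X$.* For small $\delta$, the ellipsoids
$$E_j:=\{(t-t_0)^2/\delta^2+|y-y_0|^2/a^2\le1\}$$
around the discs $D_j$ are disjoint. Choose smooth functions $\sigma_\delta$ with $|\sigma_\delta|\le\sigma$, with zero as a regular value, and with $\{\sigma_\delta\le0\}=\bigcup E_j$. We arrange that the supports of $\sigma_\delta-\sigma$ shrink to $\bigcup D_j$.

Lemma I.1, with $B=B_0=\bigcup D_j$, gives $Xu_\delta=\sigma_\delta-\sigma+e_\delta$. Fix $\delta$ so small that $|u_\delta|<\epsilon/4$, and that $\sigma_\delta=\sigma>|e_\delta|$ on $K'$. Then choose bump functions $b_j$ so narrow that $b_j\bar q_j$ is supported in $\operatorname{int}E_j$. Put
$$F:=f+u_\delta+\sum_jJ_{b_j}q_j.$$
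By (2),
$$XF=\sigma_\delta+e_\delta-\sum_jb_j\bar q_j.$$
Thus $XF$ vanishes exactly on $\bigcup\partial E_j$, and it does so transversely.

Let $\phi_t$ denote the local flow of $X$. Integrating over the times for which it is defined, we also get from (2) that
$$\sum_j|J_{b_j}q_j(p)|\le2\int_{|t|\le\ell}q(\phi_t(p))\,dt\le4\ell\max q.$$
Hence $|F-f|<\epsilon/2$. For $r=1$, this proves the proposition. From now on, let $r\ge2$, and assume the proposition for rank $r-1$.

*Step 3: the equators.* By condition 3, the equator $\partial D_j$ is thin for $Y$ within the slice $t=t_0$. Apply Lemma I.1 in this slice to cutoffs of $1-YF$. We obtain an arbitrarily small function $v(y)$ with $Y(F+v)=1$ on $\partial D_j$.

Fix a cutoff $\chi$ in the box, equal to one near $E_j$ and supported away from the other ellipsoids. Then $X(\chi v)=v\,X\chi$ is supported in a fixed compact set on which $XF>0$. For small $v$, adding $\chi v$ to $F$ therefore preserves the conclusions of Step 2. We may thus assume that $YF>0$ on every equator.

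*Step 4: the hemispheres.* Let $P:=\bigcup_j(\partial E_j\setminus\partial D_j)$. By Step 3, $P$ contains all critical points of $F$. The field $X$ is transverse to $P$, and on $P$ we have $XF=0$ and $XXF\ne0$. Hence $P$ is reducing, with $W=\mathbb RX$.

The distribution $V_P$ has rank $r-1$ and corank $m$. Projecting $Y$ to $TP$ along $X$ gives a nowhere vanishing section $Y'$ of $V_P$ with $Y'F=YF$. This is positive near the equators, so $\{Y'F\le0\}$ is a compact subset of $P$.

Choose a relatively compact open neighborhood $N'$ of this set in $P$, and apply the induction hypothesis to $(N',V_P,Y',F|_{N'})$. Take the perturbation smaller than $\epsilon/2$ and smaller than the constant of Lemma I.2(b) for $K=\overline{N'}$. Extend it to $N$ by that lemma. The resulting function is regular, and its critical set bounds disjoint $(m+1)$-discs in $N'\subset N$. ∎

### II.3 Joining components

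We first normalize the Hessian at a point. The logarithmic cutoff in the proof is a standard device from the theory of local flexibility [1, 11].

**Lemma II.3.** *Let $H\in C^\infty(M)$ be regular, and let $p\in\mathfrak C(H)$. There is a smooth path of regular functions $H_\tau$, starting at $H$, with $p\in\mathfrak C(H_\tau)$ and $\operatorname{Hess}_VH_1(p)>0$. The differences $H_\tau-H$ can be taken arbitrarily $C^0$-small, with support arbitrarily close to $p$.*

**Proof.** Take coordinates $w$ centered at $p$. For a quadratic form $G(w)$, the map $D(d_V(H+G))$ at $p$ fails to be surjective exactly when its image annihilates some line in $V_p$. For a fixed line, this imposes $n$ independent affine conditions on $G$. The lines depend on $r-1$ parameters. So the bad forms make up a closed semialgebraic set of codimension at least $n-(r-1)=m+1\ge2$.

The complement is connected, and it contains $0$ and $\Lambda|w|^2$ for large $\Lambda$. Join these two forms by a smooth path $G_\tau$ in the complement.

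Let $\kappa:\mathbb R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. For small $\eta>0$, put $\chi(w):=\kappa(\log|w|/\log\eta)$. This function is supported in $|w|\le\eta$, equals one near zero, and satisfies
$$|w|\,|d\chi|+|w|^2|d^2\chi|=O(1/|\log\eta|).$$
Set $H_\tau(w):=H(w)+G_{\tau\chi(w)}(w)$.

For $|w|\le\eta$, the 2-jet of $H_\tau$ at $w$ differs from the 2-jet of $H+G_{\tau'}$ at zero, where $\tau'=\tau\chi(w)$, by an amount that tends to zero uniformly with $\eta$. By compactness of the path, the components of $d_VH_\tau$ in a fixed frame define a submersion on $|w|\le\eta$ when $\eta$ is small. So every $H_\tau$ is regular. For large $\Lambda$, we have $\operatorname{Hess}_VH_1(p)>0$. ∎

Let $\gamma$ be an embedded arc which meets an $m$-dimensional submanifold $C$ only at its ends, and is not tangent to $C$ there. Take an embedded handle $[0,1]\times D^m$ with core $\gamma$ that meets $C$ exactly in $\{0,1\}\times D^m$. To *attach a tube* along $\gamma$ is to replace these two discs by $[0,1]\times S^{m-1}$ and round the corners.

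**Proposition II.3.** *Let $H\in C^\infty(M)$ be regular, and let $\gamma$ be such an arc for $C=\mathfrak C(H)$, with $\operatorname{Hess}_VH>0$ at both ends. After an arbitrarily $C^1$-small perturbation of $\gamma$ fixing its ends, there are regular functions arbitrarily $C^0$-close to $H$ whose critical set is obtained from $C$ by attaching an arbitrarily thin tube along $\gamma$.*

**Proof.** *Step 1: general position.* First arrange that $\dot\gamma\notin V$ at the ends. On $M\setminus C$, the distribution $V\cap\ker dH$ has corank $m+1\ge2$. By jet transversality, we may assume that $\gamma$ is nowhere tangent to it, and is tangent to $V$ at only finitely many points.

Parametrize $\gamma$ by $\theta\in[0,1]$, and prolong it slightly at both ends. Since it is not tangent to $C$, the section $d_VH/(\theta(1-\theta))$ along the arc is smooth and nowhere zero. Extend its kernel to a trivial subbundle $W\subset V$ of rank $r-1$ near the arc. Along the arc, we have $d_WH=0$ and $\dot\gamma\notin W$. Near the ends, $\operatorname{Hess}_WH>0$.

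*Step 2: a reducing manifold through the arc.* In tubular coordinates $(\theta,w)$ around the arc, add
$$\Lambda\,\beta(\theta)\,\chi(w/R)\,|w|^2$$
to $H$. Here $\chi$ is a cutoff equal to one near zero. The function $\beta\ge0$ has compact support in $(0,1)$, and equals one wherever $\operatorname{Hess}_WH$ is not positive.

This term has zero 1-jet along the arc. It adds $2\Lambda\beta|dw|^2$ to $\operatorname{Hess}_WH$, and $|dw|^2$ is positive on $W$. So $\operatorname{Hess}_WH$ becomes positive along the whole arc when $\Lambda$ is large. The term is supported in a fixed compact subset of $M\setminus C$ and has $C^1$-norm $O(\Lambda R)$. For small $R$, it creates no critical points.

Near $\gamma$, the set $P:=\{d_WH=0\}$ is now a reducing manifold of dimension $m+1$, and it contains the arc. Shrink it so that
$$P=(-\eta,1+\eta)\times\mathbb R^m,\qquad\gamma=[0,1]\times\{0\},\qquad C\cap P=\{0,1\}\times\mathbb R^m.$$
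Let $T$ span the line field $V_P$, and put $\sigma:=T(H|_P)$. By Lemma I.2(a), $\sigma$ cuts out $C\cap P$ transversely. Choose the sign of $T$ so that $\sigma>0$ on $(0,1)\times\mathbb R^m$.

*Step 3: the tube.* At the ends of $\gamma$, we have $T\sigma=\operatorname{Hess}_VH(T)>0$. So we may assume that $T$ is transverse to $C\cap P$. It is tangent to $\gamma$ at only finitely many points. Hence every orbit meets $B:=\gamma\cup(C\cap P)$ at countably many times, and $B$ is thin.

Choose uniformly bounded functions $\sigma_\delta$ with zero as a regular value, such that $\{\sigma_\delta\le0\}$ is the union of $\{\sigma\le0\}$ and $[0,1]\times\delta D^m$, with rounded corners. We arrange that the supports of $\sigma_\delta-\sigma$ shrink to $\gamma$. Lemma I.1, with $B_0=\gamma$, gives
$$T(H|_P+u_\delta)=\sigma_\delta+e_\delta.$$
For small $\delta$, we have $\sigma_\delta=\sigma$ and $|e_\delta|<|\sigma|$ on $K'$. Thus $H|_P+u_\delta$ is regular, with critical set $\{\sigma_\delta=0\}$. The functions $u_\delta$ tend to zero and have support in a fixed compact set, so Lemma I.2 extends them to $M$ as required. ∎

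### II.4 Proof of Theorem II.1

The critical set of a regular function is the transverse zero set of $d_VH$, and it contains the maxima of $H$. So it is admissible. By Lemma II.1(a), so is every isotopic submanifold.

Conversely, let $Z$ be admissible, and let $H_*\in C^\infty(M)$. Take $Z'$, $s$ and $f$ from Proposition II.1. Let $X\in\Gamma(V)$ be dual to $s$ with respect to a bundle metric. On $N:=M\setminus Z'$, the field $X$ is nowhere zero, and $Xf=|s|^2>0$ near $Z'$. Thus $\{Xf\le0\}\cap N$ is compact.

Proposition II.2 now gives a regular function $H$, as close to $H_*$ as we wish, with
$$\mathfrak C(H)=Z'\sqcup\partial\Delta_1\sqcup\dots\sqcup\partial\Delta_l.\tag{3}$$
The $\Delta_j$ are disjoint closed $(m+1)$-discs in $M\setminus Z'$. We show that an arbitrarily $C^0$-small change of $H$ lowers $l$ by one.

The set $M\setminus\bigcup\Delta_j$ is connected, because $n\ge2$, and it contains $Z'\ne\emptyset$. Hence there is an embedded arc $\gamma$ from $\partial\Delta_l$ to $Z'$ whose interior avoids $Z'$ and all the discs. We let it start along the outward normal of $\partial\Delta_l$ in $T\Delta_l$, and arrive non-tangentially at $Z'$.

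Apply Lemma II.3 at both ends. The critical set moves by an ambient isotopy which can be chosen to fix these two points, and we carry the discs and the arc along. Then attach a thin tube by Proposition II.3.

At the initial point of $\gamma$, the tangent space of the handle is close to that of $\Delta_l$. After a small adjustment of $\Delta_l$ relative to its boundary, the handle continues $\Delta_l$ smoothly. Their union, with corners rounded, is an embedded $(m+1)$-disc. It misses the other discs, and it meets $Z'$ in an $m$-disc on its boundary.

Attaching the tube replaces this $m$-disc by the complementary disc in that boundary. Pushing back across the $(m+1)$-disc shows that the new critical set is isotopic to (3) with $\partial\Delta_l$ deleted.

After $l$ steps, we have a regular function close to $H_*$ whose critical set is isotopic to $Z$. Regularity and the isotopy class of the critical set persist under $C^2$-small perturbations. Since Morse functions are $C^2$-open and dense, the theorem follows. ∎

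**Remark.** The theorem is sharp in three respects.

- It fails for $m=0$. Two points of $T^2$ form the transverse zero set of a vector field, but a Morse function on $T^2$ has at least four critical points.
- The isotopy cannot be omitted. If $V$ is tangent to the fibres of a linear projection $T^n\to T^m$, then $\mathfrak C(H)$ meets every fibre. Yet arbitrarily small spheres are admissible, by the proof of Corollary III.1 below.
- Density fails in the $C^1$ topology. Every function $C^1$-close to a regular $H$ has its critical set near $\mathfrak C(H)$. By a degree argument in a normal disc, it has critical points near each component. So the number of components cannot drop.

## III. THE RANGE OF VALIDITY OF THE MORSE-BOTT INEQUALITIES

At $\lambda=1$, formula (1) says that the total Betti number of $\mathfrak C$ is at least that of $M$, however the indices are defined. We first show that no such bound holds generically. We then show that normal hyperbolicity does not restore it.

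### III.1 Small critical manifolds

**Corollary III.1.** *If $V$ has a nowhere vanishing section, then $\mathfrak C(H)$ is a single unknotted $m$-sphere for a $C^2$-open, $C^0$-dense set of regular Morse functions.*

**Proof.** Choose a chart $(x,z)\in\mathbb R^r\times\mathbb R^m$ and a frame in which the section is $(1,0,\dots,0)$. Replace it there by
$$\big(\kappa(|x|^2+|z|^2-1),\ \chi x_2,\ \dots,\ \chi x_r\big).$$
Here $\kappa(t)$ has the sign of $t$, equals $t$ near zero, and equals one for $t\ge1$. The cutoff $\chi$ has compact support and equals one near the closed unit ball. The zero set is a standard sphere, cut out transversely, and Theorem II.1 applies. ∎

For a constant symplectic distribution on $T^n$, or any small perturbation of it, the total Betti numbers of $\mathfrak C$ and $M$ can thus be $2$ and $2^n$.

**Corollary III.2.** *If $r\ge2$, then $\mathfrak C(H)$ is connected for a $C^2$-open, $C^0$-dense set of regular Morse functions.*

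**Proof.** The critical set of a regular function has connected complement. So Lemma II.3 and Proposition II.3 join any two components by a $C^0$-small change. Repeat this, and conclude as in Section II.4. ∎

### III.2 Normal hyperbolicity

Fix a metric $g$, and let $\pi_V$ be the orthogonal projection onto $V$. Along $\mathfrak C(H)$, the linearization of $\pi_V\nabla_gH$ is $g^{-1}A$, where $A=D(d_VH)$. Its normal eigenvalues are those of $g^{-1}A|_V:V\to V$. Normal hyperbolicity means that none of them lies on the imaginary axis. The index is the number with negative real part.

Even the weaker property that $A|_V$ is invertible, asserted generically in [2, Proposition II.1], fails on a nonempty open set of functions for every $V$. Indeed, the proof of Lemma II.3 also works when $|w|^2$ is replaced by a form whose restriction to $V_p$ is nondegenerate of index one. We can therefore give $\det(g^{-1}A|_V)$ opposite signs at two points of the same component, and this persists under $C^2$-small perturbations.

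**Theorem III.1.** *Let $\Sigma$ be the closed oriented surface of genus $k\geq1$, and let $M=\Sigma\times T^2$ carry a product symplectic form. There is a nonempty $C^\infty$-open set of triples $(H,V,g)$, with $H$ a regular Morse function and $V$ symplectic of rank two, for which $\mathfrak C(H)$ is normal hyperbolic and consists of three tori, of indices $0$, $1$ and $2$. For these triples,*
$$\sum_i\lambda^{\mu_i}\mathcal P_\lambda(\mathfrak C_i)=\mathcal P_\lambda(M)-(2k-1)\,\lambda\,(1+\lambda)^2.$$

**Proof.** Put $d=2k+1$, and consider the compact Riemann surface of $\xi^d=\zeta(\zeta-1)$. The function $\zeta$ has degree $d$. It is totally ramified over $0,1,\infty$, and unramified elsewhere. By the Riemann-Hurwitz formula the genus is $k$, so we may take this surface as $\Sigma$.

Away from the zero and the pole of $\zeta$, the function $\log|\zeta|$ has a single critical point. Near that point, $\log\zeta=w^d$ in a holomorphic coordinate $w$. With a cutoff $\chi$ equal to one near $w=0$, and with $c>0$ small, put
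$$L_\theta:=\log|\zeta|-c\,\chi(w)\operatorname{Re}(e^{i\theta}w).$$
The critical points of $L_\theta$ are the solutions of $w^{2k}=ce^{i\theta}/d$, and they are nondegenerate saddles. For $(\theta,\theta')\in T^2$, define
$$H:=\big(1+e^{-2L_\theta/d}\big)^{-1}.$$
Near the zero and the pole, there are coordinates $v$ with $\zeta=v^{\pm d}$. In them, $H$ equals $|v|^2/(1+|v|^2)$ and $1/(1+|v|^2)$, respectively. So $H$ is smooth on $M$, with a nondegenerate minimum and maximum on each copy of $\Sigma$.

Let $V=T\Sigma$. The minima form one torus and the maxima another. The saddles also form a single torus, parametrized by $(\arg w,\theta')$. The form $A|_V$ is symmetric and nondegenerate, so the normal eigenvalues are real and nonzero.

These tori, their normal hyperbolicity and their indices persist under small perturbations of $(H,V,g)$. In particular, we may take $H$ to be a Morse function, and $V$ to be non-integrable. The formula follows by comparing $(1+\lambda+\lambda^2)(1+\lambda)^2$ with $\mathcal P_\lambda(M)=(1+2k\lambda+\lambda^2)(1+\lambda)^2$. ∎

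**Remark.** The Conley-Zehnder argument of [2] does give (1), with $\mathbb Z_2$ coefficients, if $\mathfrak C$ is normal hyperbolic *and* its components form a Morse decomposition. The second condition is not automatic. Since $H$ is not constant on the components, an orbit can leave a component and return to it at a lower level. In Theorem III.1, this must happen for the torus of saddles.

## IV. EQUILIBRIA IN NONHOLONOMIC MECHANICS

Consider a mechanical system on a closed connected configuration manifold $Q$, with potential $U$ and with velocities constrained to a distribution $V$ of positive rank and corank. Its equilibrium configurations are the zeros of $d_VU$, see [2, Section IV]. Theorem II.1 thus describes all of its generic equilibrium manifolds. It also shows that each of them can be produced by a uniformly small change of the potential. In rank two, the answer is cohomological.

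**Theorem IV.1.** *Let $V$ be oriented and of rank two. A nonempty closed submanifold $Z\subset Q$ of codimension two is isotopic to the equilibrium set of a regular potential if and only if, for some coorientation, its dual class in $H^2(Q;\mathbb Z)$ is the Euler class $e(V)$.*

**Proof.** A transverse zero set of a section of $V$ is cooriented and dual to $e(V)$.

Conversely, let $Z$ be cooriented. Pull its normal bundle back to a tubular neighborhood. The tautological section trivializes this oriented plane bundle away from $Z$, so the bundle and the section extend over $Q$ without further zeros. The Euler class of the extension is the dual class of $Z$. Oriented plane bundles are classified by their Euler classes. So if this class is $e(V)$, then $Z$ is admissible, and Theorem II.1 applies. ∎

**The knife edge.** For a knife edge on a flat torus, $Q=T^3$ and $V=\ker(\sin\theta\,dx-\cos\theta\,dy)$, which is a trivial bundle. The generic equilibrium sets are, up to isotopy, exactly the nonempty links that are null-homologous for some orientation.

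**The Suslov rigid body.** Here $Q=SO(3)$, and $V$ is a left-invariant plane field, hence again trivial. The generic equilibrium sets are, up to isotopy, exactly the nonempty links whose class in $H_1(SO(3);\mathbb Z)=\mathbb Z_2$ vanishes.

**Plane fields on the three-sphere.** For any plane field on $S^3$, every nonempty link type occurs. By contrast, if the full gradient is tangent to the plane field and nondegenerate in the sense of [10], only knots obtained from the unknot by cabling and connected sum can appear.
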